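\documentclass[12pt,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Maximal energy of particle collisions in static multi-black hole
space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two test particles that fall from infinity and collide in an
arbitrary Majumdar-Papapetrou space-time. The supremum of the energy in the
centre of mass frame, over all trajectories and all collision points outside
the horizons, is bounded from above and from below. The constants in these
bounds do not depend on the number of black holes, their masses $M_j$ or their
separations $r_{ij}$. For given particles without fine-tuning, the energy grows
unbounded if and only if $\max_i\sum_{j\neq i}M_j/r_{ij}$ does, and the growth
is linear. For two black holes at small separation $d$ we find the exact
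asymptotics. For neutral particles with energies $E_1$, $E_2$ it is
$8\sqrt{E_1E_2}\,M_A/d$, where $M_A$ is the larger mass. This value is
approached at the horizon of the lighter black hole and does not depend on its
mass.
\end{abstract}

\maketitle

\section{Introduction}

Two particles that collide near a black hole can have a very large energy
$E_{c.m.}$ in their centre of mass frame \cite{pir}. Ba\~{n}ados, Silk and West
(BSW) showed that near an extremal Kerr black hole this is possible even if
both particles fall from infinity, provided one of them is fine-tuned
\cite{ban}. The same is true of static charged black holes \cite{jl}. For a
single black hole the possible scenarios have been studied in detail, see
\cite{hb,top} and references therein.

Much less is known when there are several black holes. Patil and Joshi
\cite{di} took the Majumdar-Papapetrou (MP) solution \cite{mj,pet,hh} with two
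equal masses. They found that $E_{c.m.}$ for motion in the symmetry plane
diverges as the separation tends to zero. Zaslavskii \cite{z} allowed for
charged particles and an arbitrary angle $\psi$ between the velocities. He
showed that in any MP space-time a collision with $\psi\neq0$ at a point with
small lapse has large $E_{c.m.}$, without fine-tuning.

The latter statement is local, and $\psi$ enters it as a free parameter. But if
the particles come from infinity, the admissible angles are fixed by the whole
history of their motion, which in general is chaotic \cite{con,cg,sd}. Suitable
trajectories were exhibited in \cite{di,z} only in the symmetry plane of two
equal black holes. Their existence for irregular configurations was expected in
\cite{z}. To our knowledge it has not been proved, and no upper bound on
$E_{c.m.}$ is known.

Our aim is to settle both questions for every MP space-time. Let the black
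holes have masses $M_i$ and coordinate separations $r_{ij}$, and put
\begin{equation}
U_i=1+\sum_{j\neq i}\frac{M_j}{r_{ij}},\qquad U_*=\max_iU_i .  \label{ustar}
\end{equation}
Particle $a=1,2$ has mass $m_a$, charge $q_a$ and energy $E_a$, with
$\kappa_a=E_a-q_a>0$. The fine-tuning of the BSW effect is $\kappa_a\to0$. We
write $\cE^2=E_{c.m.}^2-m_1^2-m_2^2$, and denote by $\cE_{\max}$ the supremum
of $\cE$ over all trajectories from infinity and all collision points outside
the horizons. Our main result is
\begin{equation}
\max\Big(cU_*-1,\frac{m_1}{\kappa_1},\frac{m_2}{\kappa_2}\Big)
\le\frac{\cE_{\max}}{\sqrt{\kappa_1\kappa_2}}\le 40H,\qquad
H=\max\Big(U_*,\frac{E_1}{\kappa_1},\frac{E_2}{\kappa_2}\Big),  \label{main}
\end{equation}
where $c>0$ is an absolute constant.

The value of $c$ given by the proof is far too small for numerical estimates,
so we also derive two results with practical constants. If two or more black
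holes of total mass $M$ lie in a coordinate ball of radius $R$ (and there are
no others), then
\begin{equation}
\cE_{\max}^2\ge2\Big(E_1+\frac{\kappa_1M}{4R}\Big)
\Big(E_2+\frac{\kappa_2M}{4R}\Big).  \label{ball}
\end{equation}
For two black holes with fixed masses $M_A\ge M_B$ at separation $d$, and fixed
particle parameters,
\begin{equation}
\lim_{d\to0}d\,\cE_{\max}=8M_A\sqrt{\kappa_1\kappa_2}.  \label{sharp}
\end{equation}

Basic equations are collected in Sec.~II. The upper bound in (\ref{main}) is
derived in Sec.~III. The lower bounds in (\ref{main}) and (\ref{ball}) are
derived in Sec.~IV. Two black holes are treated in Sec.~V. Sec.~VI compares the
results with \cite{di,z}, and Sec.~VII contains a summary. We use geometrized
units.

\section{Majumdar-Papapetrou systems: basic equations}

For $n$ extremal black holes at points $x_i\in\mathbb{R}^3$, the metric and the
electric potential are
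\begin{equation}
ds^2=-U^{-2}dt^2+U^2dx^2,\qquad U=1+\sum_{i=1}^n\frac{M_i}{|x-x_i|},\qquad
\varphi=1-U^{-1}.
\end{equation}
Balls, spheres and scalar products refer to the flat metric $dx^2$.

A particle that comes from infinity has $E\ge m\ge0$ and $E>0$. A static
observer measures its energy and momentum to be
\begin{equation}
\epsilon=U(E-q\varphi)=E+\kappa(U-1),\qquad k=\sqrt{\epsilon^2-m^2}.
\end{equation}
Since $k^2\ge\epsilon^2-E^2$, we have
\begin{equation}
k^2\ge\kappa(U-1)\epsilon,\qquad \kappa(U-1)\le k\le\epsilon\le\kappa U+E .
\label{kb}
\end{equation}
If two particles collide at an angle $\psi$,
\begin{equation}
\cE^2=2(\epsilon_1\epsilon_2-k_1k_2\cos\psi)
=2(\epsilon_1\epsilon_2-k_1k_2)+4k_1k_2\sin^2\frac{\psi}{2}
\le4\epsilon_1\epsilon_2 .  \label{ecm}
\end{equation}
For massive particles $\cE^2=2m_1m_2\gamma$, where $\gamma$ is the Lorentz
factor of relative motion.

The Hamilton-Jacobi equation says that the spatial gradient of the action has
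length $p=Uk$. The trajectories are therefore geodesics of the Jacobi metric
(cf.~\cite{gib})
\begin{equation}
g=p^2dx^2,\qquad \frac{d(pv)}{ds}=\nabla p .  \label{ray}
\end{equation}
From here on $s$ is the flat arc length and $v=dx/ds$. Note that $p$ is an
increasing function of $U$. By (\ref{kb}), the horizons are at infinite
$g$-distance. As the space-time is static, any two intersecting trajectories
give a collision after a shift of the starting times.

At large $|x|$ the function $p$ tends to a constant if $E>m$, and behaves as
$|x|^{-1/2}$ if $E=m$. In both cases $g$ is complete, and
$d(p\,x\cdot v)/ds=p+x\cdot\nabla p>0$ outside a sufficiently large sphere
$S_\infty$. Its centre, taken as the origin, can be any point. Thus a
trajectory that crosses $S_\infty$ inwards has come from infinity.

For $x$ inside $S_\infty$, let $T(x)$ be the $g$-distance from $S_\infty$ to
$x$. A shortest path exists and leaves $S_\infty$ along the normal. So it is a
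trajectory from infinity, and each particle can reach each point.

\section{Upper bound on the energy}

Let $d_i$ be the distance from $x_i$ to its nearest neighbour $x_j$
($d_i=\infty$ if $n=1$). Then
\begin{equation}
M_i/d_i\le U_j\le U_*\le H .  \label{md}
\end{equation}
We surround $x_i$ by a ball of radius $\rho_i=M_i/(6H)\le d_i/6$. These balls
are disjoint.

\subsection{Collisions away from the horizons}

Let $x$ lie outside all the balls, and let $x_i$ be the black hole nearest to
it. Then $|x-x_l|\ge r_{il}/2$ for $l\ne i$, so $U\le6H+2U_i\le8H$. Hence
$\epsilon_a\le9\kappa_aH$, and (\ref{ecm}) gives
$\cE\le18H\sqrt{\kappa_1\kappa_2}$.

\subsection{Collisions near a horizon}

Inside the $i$th ball we put $x_i=0$, $r=|x|$, $\rho=\rho_i$ and $U=y+W$, where
$y=M_i/r\ge6H$. Here $|x-x_l|\ge5r_{il}/6$ for $l\neq i$, so
\begin{equation}
y\le U\le\frac65y,\qquad
r|\nabla W|\le\frac{36}{25}\frac{Hr}{d_i}\le0.24\frac{Hr}{\rho}\le0.04y,
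\qquad k\le\frac{41}{30}\kappa y .  \label{w}
\end{equation}
Let $\nu=d\ln p/d\ln U=1+\kappa U\epsilon/k^2$. By (\ref{kb}) and $U\ge6H\ge6$,
\begin{equation}
\frac{13}{7}\le1+\frac{U}{U+H}\le\nu\le1+\frac{U}{U-1}\le\frac{11}{5}.
\end{equation}

Write $x\cdot v=-r\cos\beta$. It follows from (\ref{ray}) that
\begin{equation}
\frac{d(x\cdot v)}{ds}=1+[x-(x\cdot v)v]\cdot\nabla\ln p
\le1-\frac{\nu y}{U}\sin^2\beta+\frac{\nu r|\nabla W|}{U}
\le1.09-1.54\sin^2\beta .
\end{equation}
The right hand side is negative at $\beta=\pi/2$. A particle that has entered
the ball therefore keeps $\cos\beta\ge0$. Using $2\cos\beta\ge1.54\cos^2\beta$,
we get $d(2r+x\cdot v)/ds\le-0.45$. As $0\le2r+x\cdot v\le2\rho$, the flat
length of the trajectory inside the ball is less than $4.5\rho$.

The angular momentum $L=x\times pv$ is not conserved, but its change can now be
estimated. At the entry point (\ref{w}) gives $|L|\le p\rho\le9.84\kappa HM_i$.
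After that,
\begin{equation}
\Big|\frac{dL}{ds}\Big|=k\nu\,|x\times\nabla W|\le0.73\,\frac{\kappa HM_i}{\rho}.
\end{equation}
Thus $|L|\le14\kappa HM_i$ all the way to the horizon. The local transverse
momentum obeys
\begin{equation}
k_\perp=\frac{|L|}{rU}\le14\kappa H,\qquad
\mu^2\equiv m^2+k_\perp^2\le197\kappa^2H^2 .
\end{equation}

Both particles move inwards, with radial momenta $\sqrt{\epsilon_a^2-\mu_a^2}$.
The inequality $\sqrt{(1-\xi_1)(1-\xi_2)}\ge1-\xi_1-\xi_2$, valid for
$0\le\xi_a\le1$, gives
\begin{equation}
\frac{\cE^2}{2}\le\mu_1^2\frac{\epsilon_2}{\epsilon_1}
+\mu_2^2\frac{\epsilon_1}{\epsilon_2}+k_{\perp1}k_{\perp2}.
\end{equation}
Both numbers $\epsilon_a/\kappa_a$ lie between $U-H$ and $U+H$, so their ratio
is at most $7/5$. Therefore
\begin{equation}
\cE^2\le2\Big(2\cdot\frac75\cdot197+196\Big)\kappa_1\kappa_2H^2
<1600\,\kappa_1\kappa_2H^2 .
\end{equation}
This proves the upper bound in (\ref{main}).

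\section{Lower bounds on the energy}

Each particle can reach points with arbitrarily large $U$. As $U\to\infty$,
\begin{equation}
2(\epsilon_1\epsilon_2-k_1k_2)\to
m_1^2\frac{\kappa_2}{\kappa_1}+m_2^2\frac{\kappa_1}{\kappa_2}.
\end{equation}
This is the usual BSW contribution \cite{jl}, and it gives the terms
$m_a/\kappa_a$ in (\ref{main}). It remains to find collisions with a large
angle at a point with large $U$. For $n=1$ we have $U_*=1$ and there is nothing
to prove, so let $n\ge2$.

\subsection{Points reached from different directions}

We adapt the critical point theory of distance functions due to Grove and
Shiohama \cite{gs}. (For a related use of Morse theory in black hole lensing,
see \cite{hp}.) In this Section $g$, $p$, $\kappa$ and $T$ refer to particle 1.

Let $V(x)$ be the set of final directions $v$ of shortest paths from $S_\infty$
to $x$. We need two standard properties. First, a limit of shortest paths is a
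shortest path, so $V$ is upper semicontinuous. Second, by the first variation
formula, the one-sided derivative of $T$ along a vector $w$ is
$p\min_{v\in V(x)}v\cdot w$.

For $0\le\lambda<1$ we call $x$ \textit{$\lambda$-singular} if the convex hull
of $V(x)$ contains a vector of length at most $\lambda$. Whatever the direction
$e$ of particle 2 at such a point, some $v\in V(x)$ has $v\cdot e\le\lambda$. So
there is a collision at $x$ with
\begin{equation}
\cE^2\ge2(1-\lambda)\epsilon_1\epsilon_2 .  \label{sing}
\end{equation}

Let $\sigma$ be the open segment from a black hole to its nearest neighbour.
Let $G$ be a closed ball that contains both of them in its interior. Let $S$ be
a sphere that separates them and passes through no $x_l$. We take $G$ and $S$
inside $S_\infty$ and put $t_0=\inf_\sigma T$, $t_1=\max_ST$.

\textit{Exit property. If $G$ has no $\lambda$-singular points, there is a
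curve in $G$ from $\sigma$ to $\partial G$ along which $T$ does not decrease.
If $\lambda\tau>t_1-t_0$, its $g$-length can be taken to be at most $\tau$.}

To see this, consider the compact set $Z=\{x\in G:T\le t_1\}$. For $x\in Z$,
let $w_x$ be the unit vector pointing to the point of the convex hull of $V(x)$
nearest to zero. Then $\min_{v\in V(x)}v\cdot w_x>\lambda$. By semicontinuity
the same holds, with a uniform margin, in a neighbourhood of $x$. A finite
partition of unity gives a smooth field $w$ and a number $\lambda'>\lambda$ such
that $|w|\le1$, $v\cdot w\ge0$ everywhere, and $v\cdot w\ge\lambda'$ on $Z$, for
all $v\in V$. The support of $w$ is compact and avoids the horizons.

The flow of $w/p$ has $g$-speed at most 1. It never decreases $T$, and on $Z$
it increases $T$ at a rate of at least $\lambda'$. Apply it to $\sigma$ for a
time $\tau>(t_1-t_0)/\lambda'$. The deformed curve joins the same two horizons,
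so it meets $S$. The flow line that ends at the meeting point has $T\le t_1$
throughout. Had it stayed in $G$, it would have stayed in $Z$, and $T$ would
have grown by more than $t_1-t_0$. Hence it reaches $\partial G$, as claimed.

\subsection{Black holes inside a given ball}

Let all $x_i$ lie in the ball $|x|\le R$. We take $S_\infty$ to be
$|x|=R_\infty$ and $G$ to be $|x|\le3R$. On the sphere $|x|=r>R$,
\begin{equation}
1+\frac{M}{r+R}\le U\le1+\frac{M}{r-R},  \label{shift}
\end{equation}
and the first inequality holds inside this sphere as well. Let $\tilde p(r)$ be
the value of $p$ at $U=1+M/r$. Any path to $\sigma$ crosses all spheres with
$R<r<R_\infty$, while a point of $\partial G$ can be reached radially. Therefore
\begin{equation}
T\big|_\sigma\ge\int_{2R}^{R_\infty+R}\tilde p\,dr
>\int_{2R}^{R_\infty-R}\tilde p\,dr\ge T\big|_{\partial G}.
\end{equation}
So $T$ must decrease somewhere along any curve from $\sigma$ to $\partial G$.
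By the exit property, $G$ contains a $0$-singular point. There $U\ge1+M/(4R)$,
and (\ref{sing}) gives (\ref{ball}).

The proof uses only (\ref{shift}) and the presence of two horizons. It remains
valid for ``dirty'' systems, in which part of the mass $M$ is smooth extremally
charged dust inside the ball.

\subsection{Arbitrary configuration}

The bound (\ref{ball}) is weak if, say, a close pair is accompanied by distant
black holes. To cover all cases with one constant, we first show that one can
always find spheres of controlled $g$-diameter.

Choose any centre $z$ and put
\begin{equation}
c_l=|x_l-z|,\qquad h_z(\varrho)=1+\sum_l\frac{M_l}{\varrho+c_l}.
\end{equation}
Along a great circle of the sphere $|x-z|=r$, direct integration gives
$\oint|x-x_l|^{-2}ds\le2\pi r/|r^2-c_l^2|$. By the Minkowski inequality,
\begin{equation}
\oint U^2ds\le2\pi rY(r)^2,\qquad Y(r)=1+\sum_l\frac{M_l}{\sqrt{|r^2-c_l^2|}}.
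\end{equation}
Consider the mean value of $|r-c_l|^{-1/2}$ over $\varrho<r<3\varrho/2$. It is
at most $4/\sqrt\varrho$. If $c_l>3\varrho$, it is also at most
$2/\sqrt{\varrho+c_l}$. In all cases it does not exceed $8/\sqrt{\varrho+c_l}$,
so the mean value of $Y$ is at most $8h_z(\varrho)$. Thus, for some
$r\in(\varrho,3\varrho/2)$, the sphere $|x-z|=r$ passes through no $x_l$, and
any two of its points are joined on it by an arc with
\begin{equation}
\int U^2ds\le C_1\varrho\,h_z(\varrho)^2,\qquad C_1=96\pi .  \label{good}
\end{equation}
We call such a sphere good.

Now put
\begin{equation}
K=3(421C_1)^{4C_1},\qquad c=\frac{1}{2(K+1)}.
\end{equation}
We may assume $cU_*>1$. If $E_a/\kappa_a\ge cU_*$ for both particles, then
(\ref{ball}) already gives $\cE_{\max}^2\ge2E_1E_2\ge c^2U_*^2\kappa_1\kappa_2$.
So we may also assume $E_1/\kappa_1<cU_*$.

Place the origin at a black hole $x_i$ with $U_i=U_*$. Let $x_j$ be its nearest
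neighbour, $d=|x_j|$, and let $\sigma$ join them. Take $G$ to be $|x|\le Kd$,
and write $h=h_{x_i}$. Since $|x_l|\ge d$ for $l\ne i$,
\begin{equation}
U(x)\ge h(|x|)\ge\frac{U_*d}{d+|x|}.  \label{ulow}
\end{equation}
In particular $U\ge2cU_*$ on $G$. By (\ref{kb}), on $G$ we then have
\begin{equation}
\epsilon_a\ge\tfrac12\kappa_aU,\qquad \tfrac12\kappa U^2\le p\le2\kappa U^2 .
\label{pu}
\end{equation}
If $G$ contains a $\frac12$-singular point, (\ref{sing}) gives
$\cE\ge cU_*\sqrt{\kappa_1\kappa_2}$, as required. We suppose that it does not
and derive a contradiction.

Let $S$ be a good sphere about $x_j$ with $\varrho=d/2$, and $S'$ a good sphere
about $x_i$ with $\varrho=d$. Their radii lie in $(d/2,3d/4)$ and $(d,3d/2)$, so
they intersect. Any path from $S_\infty$ to $\sigma$ crosses $S'$, so
$t_0\ge\min_{S'}T$. Both $M_i/d$ and $M_j/d$ are at most $U_*$, whence
$h_{x_j}(d/2)\le3U_*$ and $h(d)\le2U_*$. From (\ref{good}) and (\ref{pu}),
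\begin{equation}
t_1-t_0\le2\kappa C_1\Big(\frac92+4\Big)U_*^2d=17\kappa C_1U_*^2d .
\end{equation}
The exit property gives a curve from some $x_0\in\sigma$ to $\partial G$. Its
$g$-length is at most $35\kappa C_1U_*^2d$, and $T\ge T(x_0)$ on it.

Let $F(r)=\int_d^rh^2d\varrho$. By (\ref{ulow}) and (\ref{pu}), any curve that
joins $\sigma$ to the sphere $|x|=r$, $d\le r\le Kd$, has $g$-length at least
$\kappa F(r)/2$. Hence
\begin{equation}
F(Kd)\le70C_1U_*^2d .  \label{fup}
\end{equation}

Next, for $d\le\varrho\le2Kd/3$ take a good sphere about the origin. The exit
curve crosses it at a point with $T\ge T(x_0)$. A shortest path from $S_\infty$
to $x_0$ crosses it at a point with $T\le T(x_0)-\kappa F(\varrho)/2$. The
values of $T$ at these two points differ by at most
$2\kappa C_1\varrho h(\varrho)^2$. Thus
\begin{equation}
F(\varrho)\le4C_1\varrho F'(\varrho).
\end{equation}
We integrate this from $2d$ to $2Kd/3$. By (\ref{ulow}), $F(2d)\ge U_*^2d/6$, so
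\begin{equation}
F(Kd)\ge\frac{U_*^2d}{6}\Big(\frac K3\Big)^{1/(4C_1)}=\frac{421}{6}C_1U_*^2d .
\end{equation}
This contradicts (\ref{fup}), and the proof of (\ref{main}) is complete.

\section{Two black holes at small separation}

\subsection{Hidden spherical symmetry}

Let $r_A$, $r_B$ be the distances to the two black holes, with $M_A\ge M_B$ and
$M=M_A+M_B$. Put
\begin{equation}
u=U-1=\frac{M_A}{r_A}+\frac{M_B}{r_B},\qquad
\eta=\ln\frac{M_Br_A}{M_Ar_B},\qquad \eta_0=\ln\frac{M_B}{M_A}\le0 .
\end{equation}
We make an inversion in the unit sphere about $x_B$ and introduce polar
coordinates about the image of $x_A$. The polar radius is
$r_A/(r_Bd)=e^{\eta-\eta_0}/d$, and we denote the unit radial vector by
$\omega$. These are bispherical coordinates, in which
$dx^2=(r_Ar_B/d)^2(d\eta^2+d\omega^2)$. Therefore
\begin{equation}
u^4dx^2=\cR^2(d\eta^2+d\omega^2),\qquad
\cR=\frac{u^2r_Ar_B}{d}=\cR_0\cosh^2\frac\eta2,\qquad
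\cR_0=\frac{4M_AM_B}{d}.  \label{schw}
\end{equation}
This is the spatial Schwarzschild metric, the simplest of the Brill-Lindquist
geometries \cite{bl}. Its throat is at $\eta=0$, and horizons $A$ and $B$ are
its ends $\eta\to-\infty$ and $\eta\to+\infty$. Spatial infinity becomes an
ordinary point $O=(\eta_0,\omega_0)$. We also have
\begin{equation}
u=\frac{M_B}{d}(1+e^{-\eta})\,|e^{\eta-\eta_0}\omega-\omega_0|,\qquad
\frac{u}{\cR}=\frac{d}{M_Ar_B+M_Br_A},\qquad \cR(\eta_0)=\frac{M^2}{d}.
\label{ur}
\end{equation}

The Jacobi metric equals (\ref{schw}) multiplied by $\kappa^2e^{2f}$, where
$f=\ln(p/\kappa u^2)$. For large $u$, $f$ is a smooth function of $1/u$ that
vanishes at $1/u=0$. Fix a small $\delta>0$. For $|\eta-\eta_0|\ge\delta$, eq.
(\ref{ur}) shows that $1/u=O(e^{-|\eta|}d)$, $\partial_\eta\ln u=O(1)$ and
$\nabla_\omega\ln u=O(e^{-|\eta|})$. Hence in this region
\begin{equation}
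|f|+|\partial_\eta f|\le Ce^{-|\eta|}d,\qquad
|\nabla_\omega f|\le Ce^{-2|\eta|}d .  \label{f}
\end{equation}
Here and below, $C$ denotes constants that depend on $\delta$, the masses and
the particle parameters, but not on $d$ or the point.

\subsection{Upper bound}

Consider either of the regions $\eta>\delta$ and $\eta<\eta_0-\delta$. Let
$\zeta$ be the arc length in the metric $d\eta^2+d\omega^2$. Let $\beta$ now be
the angle between the velocity and the direction of increasing $|\eta|$. The
geodesic equation gives
\begin{equation}
\frac{d\cos\beta}{d\zeta}
=\Big(\tanh\frac{|\eta|}{2}+\partial_{|\eta|}f\Big)\sin^2\beta
-\cos\beta\,\frac{d\omega}{d\zeta}\cdot\nabla_\omega f
\ge b\sin^2\beta-Cd ,
\end{equation}
where $b=\frac12\tanh(\delta/2)$ and $d$ is small. A particle from infinity
enters the region with $\cos\beta\ge0$. Within a length $1/b$ it reaches
$\cos\beta\ge1/2$, and this inequality is then preserved. Since
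$d|\eta|/d\zeta=\cos\beta$, we get $\int e^{-|\eta|}d\zeta\le1/b+2$.

The vector $J=\cR e^f\omega\times d\omega/d\zeta$ has length $\cR e^f\sin\beta$
and obeys
\begin{equation}
|dJ/d\zeta|=\cR e^f|\nabla_\omega f|\le C\cR_0e^{-|\eta|}d .
\end{equation}
Hence $\sin\beta\le(1+Cd)\cR_{in}/\cR$, uniformly up to the horizon, where
$\cR_{in}$ is the value of $\cR$ on the boundary of the region. For two
particles $\psi\le\beta_1+\beta_2$, so $\sin(\psi/2)$ obeys the same bound. The
term $\epsilon_1\epsilon_2-k_1k_2$ in (\ref{ecm}) is bounded. Using (\ref{ur}),
we obtain
\begin{equation}
\frac{\cE}{\sqrt{\kappa_1\kappa_2}}\le
(1+Cd)\,\frac{2\cR_{in}d}{M_Ar_B+M_Br_A}+C .  \label{e2}
\end{equation}

There are three cases. In each we use $r_A+r_B\ge d$, and we give the leading
term of the bound on $\cE/\sqrt{\kappa_1\kappa_2}$ when first $d\to0$ and then
$\delta\to0$.

1) $\eta>\delta$. Here $\cR_{in}\to\cR_0$, and the bound is
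\begin{equation}
\frac{8M_AM_B}{M_Ar_B+M_Br_A}\le\frac{8M_A}{d}.  \label{case1}
\end{equation}

2) $\eta<\eta_0-\delta$. Here $\cR_{in}\to M^2/d$. Since $r_B>r_A$ and
$M_A\ge M_B$, we have $M_Ar_B+M_Br_A\ge Md/2$. The bound is $4M/d\le8M_A/d$.

3) $\eta_0-\delta\le\eta\le\delta$. Here
\begin{equation}
ud\le u(r_A+r_B)=M+M_Ae^\eta+M_Be^{-\eta}.
\end{equation}
The last expression is convex in $\eta$ and equals $2M$ at $\eta=\eta_0$ and at
$\eta=0$. The inequality $\cE^2\le4\epsilon_1\epsilon_2$ again gives the bound
$4M/d$.

Thus $\limsup_{d\to0}d\,\cE_{\max}\le8M_A\sqrt{\kappa_1\kappa_2}$.

\subsection{Collisions that attain the bound}

Fix a point $(\eta,\omega)$ with $\eta>0$, and a plane through it and both
black holes. By reflection symmetry, geodesics of this plane are trajectories.
In the plane, $\omega$ is described by an angle $\theta$ counted from
$\omega_0$. We let $\theta$ run over the whole real line, so that $O$ has copies
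at $(\eta_0,2\pi l)$ with integer $l$. Compare the rescaled metrics
\begin{equation}
g_d=(d/\kappa)^2g,\qquad g_0=(\cR d)^2(d\eta^2+d\theta^2).
\end{equation}
The metric $g_0$ does not depend on $d$. By (\ref{kb}), $p\ge\kappa u^2$, so
$g_d\ge g_0$. Also $g_d\to g_0$ smoothly on compact sets that avoid the copies
of $O$.

We centre $S_\infty$ at $x_A$; its radius can be kept fixed as $d\to0$. It is
then represented by a small loop that shrinks to $(\eta_0,0)$. Let $\Theta$ be
any value of $\theta$ that represents the chosen point. Take a $g_d$-shortest
path from the loop to $(\eta,\Theta)$. It leaves $S_\infty$ along the normal, so
it is a trajectory from infinity.

Its length tends to the $g_0$-distance from $(\eta_0,0)$ to $(\eta,\Theta)$. The
lower estimate follows from $g_d\ge g_0$. For the upper one, go radially from
$S_\infty$ to $r_A=\Lambda d$, which costs a $g_d$-length $O(1/\Lambda)$. Then
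follow an almost $g_0$-shortest path that avoids the copies of $O$. Finally let
$d\to0$ and $\Lambda\to\infty$.

By the Arzel\`a-Ascoli theorem, any sequence $d\to0$ has a subsequence along
which our trajectories converge to a $g_0$-shortest path. Near the final point
they are geodesics of smoothly converging metrics, so their final directions
converge too.

On the limiting geodesic $\ell=\cR\sin\beta$ is conserved, with $\beta$ now
taken with a sign. This geodesic passes from $\eta_0\le0$ to $\eta>0$. Hence
$|\ell|<\cR_0$, the coordinate $\eta$ is monotonic along it, and
\begin{equation}
\Theta=\int_{\eta_0}^{\eta}\frac{\ell\,d\eta'}{\sqrt{\cR(\eta')^2-\ell^2}}.
\end{equation}
The integral is bounded as long as $|\ell|/\cR_0$ stays away from 1. So
$\Theta\to\pm\infty$ forces $\ell/\cR_0\to\pm1$.

We take $\Theta$ large and positive for particle 1, and large and negative for
particle 2. That is, the particles wind around the throat in opposite senses.
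Then $\sin(\psi/2)$ is as close to $\cR_0/\cR$ as we wish. Let $\cE_{\max}(x)$
be the supremum of $\cE$ at the point $x$. From (\ref{ecm}), (\ref{ur}) and case
1) above, as $d\to0$ at fixed $(\eta,\omega)$,
\begin{equation}
\cE_{\max}(x)\simeq\frac{8M_AM_B\sqrt{\kappa_1\kappa_2}}{M_Ar_B+M_Br_A}
\qquad\text{wherever}\quad\frac{M_B}{r_B}>\frac{M_A}{r_A}.  \label{point}
\end{equation}
Letting $r_B/d\to0$, we arrive at (\ref{sharp}).

For equal masses, (\ref{point}) holds on both sides of the throat by symmetry.
It holds on the throat as well. Indeed, the limiting paths then run along
$\eta=0$, opposite signs of $\Theta$ give $\psi=\pi$, and the bound
$\cE^2\le4\epsilon_1\epsilon_2$ is attained. So for $M_A=M_B$, at every fixed
$(\eta,\omega)\neq O$,
\begin{equation}
\cE_{\max}(x)\simeq\frac{8M_A\sqrt{\kappa_1\kappa_2}}{r_A+r_B}.  \label{equal}
\end{equation}

The results are collected in Table 1.

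\begin{center}
\begin{tabular}{|l|l|}
\hline
Configuration & $\cE_{\max}/\sqrt{\kappa_1\kappa_2}$ \\ \hline
arbitrary & between $cU_*-1$ and $40H$ \\ \hline
arbitrary, particles at rest at infinity & between $cH-1$ and $40H$ \\ \hline
$n\ge2$, total mass $M$ within radius $R$ & at least $M/(2\sqrt2R)$ \\ \hline
$n=2$, $d\to0$ & $\simeq8M_A/d\simeq8U_*$ \\ \hline
\end{tabular}

\medskip
Table 1. Maximal energy of collision for particles coming from infinity.
\end{center}

\section{Comparison to previous studies}

For equal masses and $r_A=r_B$, eq. (\ref{equal}) reproduces the leading term of
eq. (20) of \cite{di}. The head-on collisions found there are therefore
asymptotically optimal among all trajectories. Eq. (\ref{equal}) also shows that
the same maximal energy is reached on the whole segment between the black holes.

For unequal masses there is no symmetry plane between the black holes, and the
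constructions of \cite{di,z} do not apply. By (\ref{point}), the maximum is then
approached at the horizon of the lighter black hole. Its value is set by the
heavier one alone.

The expectation of \cite{z} that the effect needs no symmetry is confirmed by
(\ref{main}) and (\ref{ball}). It does not even need a pair of black holes with
large $M_j/r_{ij}$, since $U_*$ can be large through a sum of many small terms.

Two qualifications to the local classification of \cite{z} follow for particles
that come from infinity. First, $\psi$ is not a free parameter. From (\ref{kb}),
(\ref{ecm}) and (\ref{main}),
\begin{equation}
\sin\frac\psi2\le\frac{20H}{U-1}.
\end{equation}
The growth $\gamma\sim U^2$ for two particles without fine-tuning is thus
limited to $U\lesssim U_*$. Second, a collision much closer to one horizon than
to the others obeys the formulas for a single black hole, but its energy can
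still be of order $U_*$, as (\ref{point}) shows. The reason is that the other
black holes can supply an angular momentum of order $\kappa M_iU_*$.

\section{Conclusion}

We have found how the maximal energy of collision depends on an arbitrary
configuration of extremal black holes in equilibrium. For given particles, large
energies require large $U_*$, and they are then of order
$U_*\sqrt{\kappa_1\kappa_2}$. For particles that start from rest, the two sides
of (\ref{main}) match in all parameters. There are then exactly two sources of
large $\gamma$: the fine-tuning $\kappa_a\to0$ and the crowding of black holes.
For two black holes the coefficient is known exactly, for any mass ratio.

The collisions described here form an open set. Their trajectories cross
$S_\infty$ transversally, so nearby collision points and directions also
correspond to particles from infinity. We have not estimated the rate of such
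collisions or the chance that their products escape. Self-gravitation of the
particles was neglected; as for a single black hole \cite{knt}, it is expected
to limit the energy. The best constants in (\ref{main}) and the extension to
rotating or moving black holes remain open.

\end{document}
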